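\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Av}{\mathbb{E}_d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Capa}{Cap}

\title{The maximal acoustic extinction of a given volume of gas in a liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in the high-contrast limit, the largest direction-averaged extinction cross section that a given volume of weakly dissipative gas can have in a liquid. Every bounded measurable set is admitted. The maximum is given by an explicit formula that jumps at each multiple of the volume of a resonant sphere, and at these multiples the only optimizers are unions of Minnaert spheres. Without dissipation, the same bound holds outside a set of frequencies much smaller than one linewidth. We also show that, for every $j$, the $j$th Minnaert frequency of a cluster is at least $0.949$ times that of $j$ equal distant spheres of the same total volume.
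\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35P25, 35P15, 49Q10, 76Q05.}

\section{Introduction}

This paper asks how strongly a prescribed amount of gas, distributed in a liquid in any way, can scatter and absorb sound of a prescribed frequency. The question comes from the use of bubbles as ultrasound contrast agents and in acoustic metamaterials. Both uses rest on the resonance found by Minnaert \cite{minnaert}, at which a sphere far smaller than the wavelength has cross section $4\pi/k^2$. Strasberg \cite{strasberg} related the frequency of a nonspherical bubble to its capacity. Ammari, Fitzpatrick, Gontier, Lee and Zhang \cite{source} proved this formula and justified the monopole approximation. Later works give resolvent asymptotics \cite{mps} and treat clusters and dilute clouds \cite{accs,adh,az}. In these results the shapes and the separation of the bubbles are under control as the contrast grows. They leave open whether a foam, a web of filaments or a dense cloud could do much better than spheres.

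Bounds valid for all shapes have been studied extensively, above all in optics; see \cite{tutorial} for a survey. Sum rules control the extinction integrated over all wavelengths \cite{norris,sohl}. At a single frequency, energy balance gives bounds proportional to the volume \cite{miller}, but these diverge as the material loss tends to zero. The bounds that include radiation damping \cite{gustafsson,kuang,molesky} depend on a region enclosing the scatterer. To our knowledge, the optimal extinction at given volume has not been determined in the regime of resonant bubbles, where radiation damping is comparable to the loss or exceeds it.

We solve this problem in the high-contrast limit. Let $m$ be the volume of gas divided by the volume of a sphere that resonates at the given frequency. Let $\theta>0$ be the ratio of dissipative to radiative damping of that sphere. We prove that the supremum of the direction-averaged extinction cross section over all bounded measurable sets is
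\[
\frac{4\pi}{k^2}\left(\frac{m\lfloor m\rfloor}{m+\theta\lfloor m\rfloor}+o(1)\right).
\]
For integer $m$, every optimizing sequence approaches a union of $m$ Minnaert spheres. For other $m>1$, the supremum is reached by $\lfloor m\rfloor$ nonspherical bubbles tuned by the capacity formula. The upper bound is uniform in the diameter of the set, and it allows $m$ to be exponentially large in the contrast. For a lossless gas, the same bound holds outside a set of frequencies whose measure is an arbitrarily small fraction of one linewidth. On this exceptional set we do not obtain the sharp constant, but we lose at most a factor $1.168$ in the volume.

The main step is a monopole approximation that needs no geometric hypothesis: up to a small error in trace norm, any set scatters like at most $m$ monopoles. Its proof separates long and short waves, in the spirit of known bounds on the spectral shift function \cite{pushnitski,sobolev}. Thin filaments of gas can couple distant bubbles, and we control this effect by the local boundedness theorem of Bella and Sch\"affner \cite{bs}. The static estimates use Talenti's level set method \cite{talenti}, with a weight as in \cite{at}, and a device of P.~Li for bounding the dimension of a space of functions \cite{li}.

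Section~\ref{sec-res} bounds all Minnaert resonances in terms of the volume. Section~\ref{sec-ext} contains the monopole approximation and the two theorems on extinction. Some open questions are collected in the concluding remarks. Appendix~\ref{app-known} states three results that we quote, and Appendix~\ref{app-opt} computes the extinction of the optimal configurations.

\section{The Minnaert resonances of a given volume of gas}\label{sec-res}

The gas occupies a bounded measurable set $D\subset\R^3$ of positive measure. Its density and bulk modulus are $\rho_b,\kappa_b$, and those of the liquid are $\rho,\kappa$. At frequency $\omega$, set
\[
k=\omega\sqrt{\frac{\rho}{\kappa}},\qquad \delta=\frac{\rho_b}{\rho},\qquad
\tau=\sqrt{\frac{\rho_b\kappa}{\rho\kappa_b}},\qquad
r_M=\frac1\omega\sqrt{\frac{3\kappa_b}{\rho}},\qquad
\gamma=kr_M=\frac{\sqrt{3\delta}}{\tau}.
\]
As in \cite{source}, $\tau$ is fixed and $\delta\in(0,1)$ is small. The length $r_M$ is the radius of a resonant sphere, and $\gamma$ is its relative linewidth.

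We model dissipation by replacing $1/\kappa_b$ with $(1+i\theta\gamma)/\kappa_b$, where $\theta\ge0$ is fixed. The pressure then solves
\begin{equation}\label{eq-pde}
\nabla\cdot a\nabla u+k^2b\,u=0\ \text{ in }\R^3,\qquad u-u^{in}\ \text{outgoing},
\end{equation}
in the weak sense. Here $a=b=1$ outside $D$, while $a=1/\delta$ and $b=\tau^2(1+i\theta\gamma)/\delta$ in $D$. For $\theta=0$ this is the problem studied in \cite{source}.

We choose the unit of length so that $r_M=1$, and hence $k=\gamma$. Put
\[
\mu(S)=\frac{3}{4\pi}|D\cap S|,\qquad m=\mu(\R^3),\qquad
\E(u,\varphi)=\int_{\R^3}a\nabla u\cdot\nabla\bar\varphi .
\]
We write $\E(u)=\E(u,u)$, and $\E_S(u)$ for the integral over $S$. The \emph{potential} of $f\in L^2(D)$ is the function $u\in\dot H^1(\R^3)$ such that $\E(u,\varphi)=3\int_Df\bar\varphi$ for all $\varphi\in\dot H^1(\R^3)$. By De Giorgi's theorem it is continuous, and it tends to zero at infinity.

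The operator $\X f=u|_D$ is compact and nonnegative on $L^2(D)$. Its eigenvalues larger than $1$ correspond, in the quasi-static approximation, to resonances below $\omega$. Dilating $D$ by a factor $t$ multiplies the eigenvalues by $t^2$. In this section, $L^2$ norms and inner products on $D$ are taken with respect to $\mu$.

\begin{lem}\label{lem-level}
Let $u$ be the potential of a real function $f$. For $t>0$ put
\[
\mu_t=\mu(\{|u|>t\}),\qquad J(t)=\int_{\{|u|>t\}}f\sgn u\,d\mu .
\]
Then $\int_0^\infty J\,dt=(\X f,f)$, and $J>0$ almost everywhere on $(0,\|u\|_\infty)$. For every nondecreasing Lipschitz function $w$ on $[0,m]$ with $w(0)=0$,
\begin{equation}\label{eq-level}
\int_0^{\|u\|_\infty}\frac{w(\mu_t)}{J(t)}\,dt\le
\int_0^m\max_{0\le y\le s^{-1/3}}\Big(w'(s)\,y-\frac{1-\delta}{3}\,w(s)\,y^4\Big)ds .
\end{equation}
\end{lem}

\begin{proof}
The first identity is Fubini's theorem. Let $V_t=\frac3{4\pi}|\{|u|>t\}|$ and $L(t)=V_t-(1-\delta)\mu_t$. Testing the equation with $(|u|-t)_+\sgn u$ gives the first of the identities
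\[
\int_{\{|u|>t\}}a|\nabla u|^2=4\pi\int_t^\infty J,\qquad
\int_{\{|u|>t\}}a^{-1}=\frac{4\pi}{3}L(t).
\]
By the coarea formula and the Cauchy--Schwarz inequality, the squared perimeter of $\{|u|>t\}$ is at most the product of the derivatives of these two functions, for almost every $t$. The perimeter is at least $4\pi V_t^{2/3}$. Hence $J>0$ and
\[
\frac1{J(t)}\le\frac{-L'(t)}{3V_t^{4/3}}\qquad\text{for a.e. }t\in(0,\|u\|_\infty).
\]

For $t<t'$ we have $0\le\mu_t-\mu_{t'}\le V_t-V_{t'}$. So there is a nondecreasing $1$-Lipschitz function $g:[0,\infty)\to[0,m]$ with $g(0)=0$ and $g(V_t)=\mu_t$. The map $V\mapsto V-(1-\delta)g(V)$ is increasing and bi-Lipschitz, and $L$ is monotone. The left side of \eqref{eq-level} is therefore at most
\[
\int_0^\infty\frac{w(g)}{3V^{4/3}}\big(1-(1-\delta)g'\big)dV
=\int_0^\infty\Big(w'(g)V^{-1/3}-\frac{1-\delta}3w(g)V^{-4/3}\Big)g'\,dV .
\]
The integration by parts has no boundary terms, since $w(g(V))\le C\min(V,1)$. Finally, $V^{-1/3}\le g(V)^{-1/3}$, and the substitution $s=g(V)$ gives \eqref{eq-level}.
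\end{proof}

A first consequence is a Faber--Krahn inequality at finite contrast.

\begin{lem}\label{lem-fk}
\begin{enumerate}
\item[(i)] We have $\|\X\|\le(1+\delta/2)\,m^{2/3}$.
\item[(ii)] If $\delta\to0$, $m\to1$ and $\|\X\|\to1$ along a sequence of sets, then these sets differ from unit balls by sets of measure $o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling, assume that $m=1$. Let $f$ be real and bounded, with $\|f\|_2=1$. Let $f^*$ be the decreasing rearrangement of $|f|$ on $(0,1)$, and put $q(s)=\int_0^sf^*$ and $f^{**}=q/s$. Since $J\le q(\mu_t)$, we have $J\le q(\mu_t)^2/J$. We apply Lemma~\ref{lem-level} with $w=q^2$. For $y=s^{-1/3}x$ with $0\le x\le1$, the expression to be maximized is
\[
s^{2/3}\Big(2f^*f^{**}x-\frac{1-\delta}3(f^{**})^2x^4\Big)
\le s^{2/3}\Big((f^*)^2+\frac{2+\delta}3(f^{**})^2\Big),
\]
because $x^2-x^4/3\le2/3$. Now use $(f^{**})^2\le1/s$ and the identities
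\begin{align*}
s^{2/3}\big((f^*)^2+\tfrac23(f^{**})^2\big)&=(s^{-1/3}q^2)'+s^{2/3}(f^{**}-f^*)^2,\\
(f^*)^2&=(s^{-1}q^2)'+(f^{**}-f^*)^2 .
\end{align*}
Integrating them, we obtain
\begin{equation}\label{eq-deficit}
(\X f,f)\le1+\frac\delta2-\int_0^1(1-s^{2/3})(f^{**}-f^*)^2ds .
\end{equation}
This proves (i).

For (ii), take for $f$ a nonnegative principal eigenfunction. The integral in \eqref{eq-deficit} tends to zero. Since $0\le f^{**}-f^*\le s^{-1/2}$, it follows that
\[
1-q(1)^2=\int_0^1(f^{**}-f^*)^2\to0 .
\]
Hence $\|f-1\|_2\to0$. The potential $u$ equals $\|\X\|f$ on $D$, and $\int|\nabla u|^2\le4\pi\|\X\|$. If $t\uparrow1$ slowly enough, the bounded open set $\{u>t\}$ contains $D$ up to measure $o(1)$ and has capacity at most $4\pi+o(1)$. The isocapacitary inequality and its stability (Lemma~\ref{lem-fmp}) give the claim.
\end{proof}

Replacing $D$ by $D\cap S$ decreases $a$. Part (i) therefore implies, for every measurable $S$,
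\begin{equation}\label{eq-Lambda}
\Lambda(S):=\sup_{u\ne0}\frac{3\int_{D\cap S}|u|^2}{\E(u)}\le(1+\delta/2)\,\mu(S)^{2/3}.
\end{equation}

Suppose for a moment that $D$ consists of finitely many smooth connected bubbles with disjoint closures. Let $\lambda_1\le\lambda_2\le\dots$ be the min--max values of $\int_{\R^3}|\nabla u|^2/\int_D|u|^2$ over the functions in $\dot H^1(\R^3)$ that are constant on each bubble. They are the eigenvalues of the capacitance matrix weighted by the inverse volumes. The Minnaert frequencies of the cluster are $\sqrt{\lambda_j\kappa_b/\rho}$ to leading order in $\delta$; see \cite{source} for one bubble and \cite{adh} for several. For $j$ equal spheres moving apart, $\lambda_j\to3(j/m)^{2/3}$.

The next theorem shows that no cluster does much better. With $\mathrm B$ the Beta function, put
\[
A=\frac{5\sqrt3}{128}\Big(5\,\mathrm B\big(\tfrac76,\tfrac23\big)\Big)^{3/2}=1.1674\ldots,\qquad A^{-1/3}=0.9497\ldots
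\]

\begin{thm}\label{thm-count}
\begin{enumerate}
\item[(i)] For every bounded measurable $D$ and every $t>0$, the number $N(t)$ of eigenvalues of $\X$ in $[t,\infty)$ satisfies
\[
N(t)\le A\,(1-\delta)^{-1/2}\,t^{-3/2}\,m .
\]
\item[(ii)] For every cluster of at least $j$ smooth bubbles,
\[
\sqrt{\lambda_j}\ge A^{-1/3}\sqrt3\,(j/m)^{1/3}.
\]
For $j=1,2$ the factor $A^{-1/3}$ can be omitted, and the bound is then sharp.
\end{enumerate}
\end{thm}

\begin{proof}
Step 1. By scaling, let $t=1$. Let $U\neq\{0\}$ be the real span of the eigenfunctions being counted, and let $M$ be the maximum of $\|u\|_{L^\infty(D)}^2/\|u\|_2^2$ over $U$. An orthonormal basis $(\varphi_i)$ of $U$ satisfies $\sum\varphi_i^2\le M$ almost everywhere in $D$. Hence $N(1)\le Mm$.

Take a maximizer with $\|u\|_{L^\infty(D)}=1$ and $\|u\|_2^2=1/M$. Write $u=\X f$ with $f\in U$. Then $\|f\|_2\le\|u\|_2$, so that
\[
|f|\le1,\qquad(\X f,f)\le1/M .
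\]

Step 2. Let $c=2M/5$. Put $w(s)=s-cs^2$ for $s\le1/(2c)$, and let $w$ be constant beyond that point. Since $|f|\le 1$, we have $J\le\mu_t$, and thus $1-cJ\le w(\mu_t)/J$. Integrate this inequality, apply Lemma~\ref{lem-level}, and maximize over all $y\ge0$. This gives
\[
\frac35=1-\frac cM\le\frac{(3/4)^{4/3}}{(1-\delta)^{1/3}}\int_0^{1/(2c)}\frac{(1-2cs)^{4/3}}{(s-cs^2)^{1/3}}\,ds
=\frac{3^{4/3}\,\mathrm B(\frac76,\frac23)}{16\,(1-\delta)^{1/3}}\,c^{-2/3}.
\]
Solving for $M$ yields $M\le A(1-\delta)^{-1/2}$, which proves (i).

Step 3. If $u$ is constant on each bubble, then $\E(u)=\int|\nabla u|^2$ for every $\delta$. By the min--max principle, $N(3/\lambda_j)\ge j$. Letting $\delta\to0$ in (i) gives the bound in (ii). For $j=1$ we use Lemma~\ref{lem-fk}(i) instead.

Let $j=2$. If one of the first two eigenfunctions changes sign on $D$, take its positive and negative parts. Otherwise take the two eigenfunctions themselves, which have disjoint supports in $D$ by orthogonality. In both cases we get two functions with disjoint supports in $D$ and with Rayleigh quotients at most $\lambda_2$. One of the supports has $\mu$-measure at most $m/2$. So \eqref{eq-Lambda} gives $3/\lambda_2\le(m/2)^{2/3}$ as $\delta\to0$.
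\end{proof}

\begin{rmk}
Part (i) is an inequality of Cwikel--Lieb--Rozenblum type. Distant spheres show that $A$ cannot be replaced by a number less than $1$. For comparison, the general method of \cite{fls} determines the best constant in such an inequality up to a factor $e^{1/2}\approx1.65$.
\end{rmk}

\section{The maximal extinction}\label{sec-ext}

Let $u_d$ solve \eqref{eq-pde} with $u^{in}=e_d:=e^{ikd\cdot x}$, and write $u_d-e_d\sim u_\infty(\hat x,d)e^{ik|x|}/|x|$ at infinity. The extinction cross section is the sum of the scattering and absorption cross sections. By the optical theorem it equals $\sigma(d)=\frac{4\pi}{k}\im u_\infty(d,d)$. With $\Av$ the average over $d\in S^2$, we study
\[
\Sigma(D)=\frac{k^2}{4\pi}\,\Av\,\sigma(d).
\]

We first rewrite \eqref{eq-pde} as a volume integral equation. From now on, $L^2(D)$ carries Lebesgue measure and $L^2(S^2)$ carries the normalized measure. For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. Let $\mathcal H=L^2(D)\times L^2(D;\C^3)$, and put
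\[
\zeta=(\delta^{-1}-1)^{1/2},\qquad z=1+i\theta\gamma-\gamma^2/3,\qquad
\Gamma u=(\sqrt3\,u,\ \zeta\nabla u)|_D .
\]
Note that $\zeta k\le\sqrt3/\tau$. Let $G$ be the convolution with $e^{ik|x|}/(4\pi|x|)$. Then \eqref{eq-pde} is equivalent to $u=u^{in}+G\Gamma^*\psi$, where $\psi=(\psi_1,\psi_2)=\operatorname{diag}(z,-1)\Gamma u$ solves
\[
\A\psi=\Gamma u^{in},\qquad\A=\operatorname{diag}(1/z,-1)-\Gamma G\Gamma^* .
\]
Define $F:L^2(S^2)\to\mathcal H$ by $Fg=\sqrt{k/4\pi}\;\Av[g(d)\Gamma e_d]$. We have
\[
\|F\|_2^2\le C\gamma m,\qquad-\im\A=\operatorname{diag}(\eta,0)+FF^*,\qquad\eta=\theta\gamma/|z|^2 .
\]

Up to a compact operator, $\A$ is block diagonal, with first block $1/z$ and with a self-adjoint second block that is at most $-1$. So $\A$ is Fredholm of index zero. The formula for $\im\A$ shows that $F^*$ vanishes on the kernels of $\A$ and $\A^*$. The scattering problem is therefore solvable for every measurable $D$, and its far field is unique.

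Let $\Psi g=(\Psi_1g,\Psi_2g)$ be the solution of $\A\psi=Fg$ that is orthogonal to the kernel. The operator $T=F^*\Psi=\Psi^*\A^*\Psi$ has integral kernel $ku_\infty$, and $\im T=\eta\Psi_1^*\Psi_1+T^*T$. Hence
\begin{equation}\label{eq-optical}
\|T\|\le1,\qquad\Sigma(D)=\im\tr T=\eta\|\Psi_1\|_2^2+\|T\|_2^2 .
\end{equation}

In the next three lemmas, $C$ depends only on $\tau$ and $\theta$. We fix $\alpha\in(0,1/4)$, and then $\eps>0$ small in terms of $\alpha$. We assume that
\begin{equation}\label{eq-hyp}
\sqrt\delta\,\log(2+m)\le c,
\end{equation}
where $c>0$ is small in terms of $\alpha$, $\eps$, $\tau$ and $\theta$. We use one length and two wavenumbers,
\[
R=\eps/k,\qquad\beta=k/\eps^2,\qquad K=k/\eps^3 .
\]

Let $G_<$ be the part of $G$ with Fourier variable $|\xi|\le K$, and put $Z=\Gamma G_<\Gamma^*$. Define $Y\ge0$ in the same way from the multiplier $|\xi|^{-2}1_{|\xi|\le K}$. The first lemma says that these long waves are negligible outside a space of small dimension, however large the diameter of $D$ may be.

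\begin{lem}\label{lem-long}
There is a closed subspace of $\mathcal H$, of codimension at most $\eps m$, on which
\[
\|Z\psi\|+\|Y^{1/2}\psi\|\le\eps\|\psi\| .
\]
\end{lem}

\begin{proof}
Let $S(x)=\sin|x|/|x|$, let $S_\lambda$ be the convolution with $S(\lambda x)$, and put $\mathcal B(\lambda)=\Gamma S_\lambda\Gamma^*\ge0$. Then
\[
Z=\frac1{2\pi^2}\int_0^K\frac{\lambda^2\mathcal B(\lambda)}{\lambda^2-k^2-i0}\,d\lambda,\qquad
Y=\frac1{2\pi^2}\int_0^K\mathcal B(\lambda)\,d\lambda .
\]
For $\lambda\le K$ we have $\tr\mathcal B(\lambda)=|D|(3+\zeta^2\lambda^2)\le C\eps^{-6}m$.

The function $S$ and all its derivatives are $O((1+|x|)^{-1})$. For $|\lambda-k|\le k/2$, the integral kernels of $\mathcal B(\lambda)$ and $k\mathcal B'(\lambda)$ are therefore bounded by $C$, and these operators have norm at most $Cm$. It follows that the principal value over $|\lambda-k|\le k/(2+m)$ contributes to $Z$ an operator of norm at most $Ck\le\eps/4$.

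Let $Z'$ be the rest of $Z$, including the contribution of the pole. Then
\[
\|Z'\|_1+\|Y\|_1\le C_\eps\,km\log(2+m).
\]
Discard the right singular vectors of $Z'$ with singular value above $\eps/4$, and the eigenvectors of $Y$ with eigenvalue above $\eps^2/4$. By \eqref{eq-hyp}, there are at most $\eps m$ of them. Their orthogonal complement has the stated property.
\end{proof}

Let $\mathcal G\subset L^2(S^2)$ be the preimage of this subspace under $\Psi$. Its codimension is at most $\eps m$. For $g\in\mathcal G$ put
\[
\psi=\Psi g,\qquad v=(G-G_<)\Gamma^*\psi,\qquad h=(h_1,h_2)=Fg+Z\psi,\qquad r=\|Fg\|+\eps\|\psi_1\| .
\]
Then $v\in H^1(\R^3)$ and $\|v\|_{L^2}\le K^{-1}\|\nabla v\|_{L^2}$. The integral equation reads
\begin{equation}\label{eq-psi}
\psi_1=z(\sqrt3\,v+h_1),\qquad\psi_2=-\zeta\nabla v-h_2\qquad\text{in }D .
\end{equation}
The field $v$ solves the static problem up to a small error.

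\begin{lem}\label{lem-static}
For $g\in\mathcal G$ there is $\tilde v\in\dot H^1(\R^3)$, depending linearly on $g$, such that
\begin{equation}\label{eq-static}
\E(v-\tilde v,\varphi)=\sqrt3\int_D\psi_1\bar\varphi\qquad\text{for all }\varphi\in\dot H^1(\R^3).
\end{equation}
Moreover,
\[
\|h\|+\E(\tilde v)^{1/2}+\eps\,\E(v)^{1/2}\le Cr,\qquad\|\psi\|\le C(\|\psi_1\|+\|Fg\|).
\]
\end{lem}

\begin{proof}
We have $(-\Delta-k^2)v=\Gamma^*\psi-f_<$, where $f_<$ is the part of $\Gamma^*\psi$ with $|\xi|\le K$. Insert the formula for $\psi_2$ from \eqref{eq-psi}. This gives \eqref{eq-static}, with $\tilde v$ defined by
\[
\E(\tilde v,\varphi)=-\zeta\int_Dh_2\cdot\nabla\bar\varphi-\int f_<\bar\varphi+k^2\int v\bar\varphi .
\]
The $\dot H^{-1}$ norm of $f_<$ is $\|Y^{1/2}\psi\|$, and that of $k^2v$ is at most $\eps^6\|\nabla v\|_{L^2}$. With $r_0=\|Fg\|+\eps\|\psi\|$, Lemma~\ref{lem-long} gives
\[
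\|h\|\le r_0,\qquad\E(\tilde v)^{1/2}\le r_0+\eps^6\E(v)^{1/2}.
\]
Take $\varphi=v$ in \eqref{eq-static} and use the formula for $\psi_1$. We find $\E(v)^{1/2}\le C(\|\psi_1\|+r_0)$. Also $\|\psi_2\|\le\E(v)^{1/2}+r_0$. For small $\eps$, the term $\eps\|\psi\|$ can be absorbed, which proves the bound on $\|\psi\|$. Then $r_0\le Cr$, and the other bounds follow.
\end{proof}

Call $x\in\R^3$ \emph{light} if $\mu(B(x,2R))\le2$ and $\Lambda(B(x,2R))\le1-\alpha$, and \emph{heavy} otherwise. By \eqref{eq-Lambda}, a heavy point has $\mu(B(x,2R))\ge1-2\alpha$. Choose a maximal family $x_1,\dots,x_n$ of heavy points at mutual distances at least $4R$. Then
\begin{equation}\label{eq-n}
0\le n\le m/(1-2\alpha),
\end{equation}
and every point outside the open set $O=\bigcup_jB(x_j,4R)$ is light.

We now show that $D$ radiates like $n$ monopoles placed at the points $x_j$. Let $\Pi$ be the orthogonal projection onto $\mathcal G$.

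\begin{lem}\label{lem-mono}
There is an operator $F_0:L^2(S^2)\to L^2(D)$ of rank at most $n$, with $\|F_0\|_2^2\le\gamma m$, such that
\[
\|T-F_0^*\Psi_1\Pi\|_1\le\alpha\big(m+\sqrt{\gamma m}\,\|\Psi_1\|_2\big).
\]
\end{lem}

\begin{proof}
Step 1. On a ball with a light center and with radius in $[R,2R]$,
\begin{equation}\label{eq-avg}
\fint a^{6/5}\le1+C\delta^{-6/5}R^{-3}\le1+C\eps^{-3}\delta^{3/10}\le2 .
\end{equation}
Lemma~\ref{lem-bs} thus applies on such balls, with constants independent of $\delta$ and $D$.

Step 2. We show that the gas outside $O$ is not strongly excited:
\begin{equation}\label{eq-light}
\|\psi_1\|_{L^2(D\setminus O)}\le Cr/\alpha\qquad\text{for }g\in\mathcal G .
\end{equation}
Choose an integer $L$ with $(1-\alpha/2)^L\le\eps$. For a light point $x$, put $B_i=B(x,R+iR/L)$ for $0\le i\le L$, and $B=B_L$. Write $\|\cdot\|_S$ for the norm of $L^2(D\cap S)$.

Let $v_i$ be the $\E$-orthogonal projection of $v$ onto $H_0^1(B_i)$, so that $\E(v_i)\le\E_B(v)$. Test \eqref{eq-static} with $v_i$ and use $\Lambda(B)\le1-\alpha$ twice. We get
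\[
\sqrt3\,\|v_i\|_{B_i}\le\sqrt{1-\alpha}\;\E(v_i)^{1/2}\le(1-\alpha)\|\psi_1\|_{B_i}+\E_B(\tilde v)^{1/2}.
\]
The function $v-v_i$ solves $\nabla\cdot a\nabla(v-v_i)=0$ in $B_i$. Lemma~\ref{lem-bs} and the Poincar\'e inequality for $v_i$ give, for $i\ge1$,
\[
\sup_{B_{i-1}}|v-v_i|\le C_L\big(R^{-3/2}\|v\|_{L^2(B)}+R^{-1/2}\E_B(v)^{1/2}\big)=:r_B' .
\]
Put $r_B=r_B'+\|h_1\|_B+\E_B(\tilde v)^{1/2}$. Since $\mu(B)\le2$ and $|z|(1-\alpha)\le1-\alpha/2$, equation \eqref{eq-psi} yields
\[
\|\psi_1\|_{B_{i-1}}\le(1-\alpha/2)\|\psi_1\|_{B_i}+Cr_B .
\]
Iterating, we obtain $\|\psi_1\|_{B_0}\le\eps\|\psi_1\|_B+Cr_B/\alpha$.

Now let $x$ run over a maximal $R$-separated subset of $D\setminus O$. The balls $B_0$ cover $D\setminus O$, and the balls $B$ have bounded overlap. We have $KR\ge1$, and $C_LR^{-1/2}\le\eps$ when $c$ is small. Lemma~\ref{lem-static} then gives $\sum r_B^2\le Cr^2$. Summing the squares proves \eqref{eq-light}.

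Step 3. We construct a partition of unity adapted to the medium. For $f\in L^\infty(\R^3)$, let $\mathcal Pf$ be the solution $p$ of
\[
\beta^2p-\nabla\cdot a\nabla p=\beta^2f
\]
with $e^{-\nu|x|}p\in H^1(\R^3)$ for small $\nu>0$. It exists and is unique by the Lax--Milgram lemma in the weighted space. The weak maximum principle shows that $\mathcal P$ preserves positivity, and $\mathcal P1=1$.

Partition $\bigcup_jB(x_j,6R)$ into measurable sets $\Omega_j\subset B(x_j,6R)$, and let $\Omega_0$ be the complement of their union. The functions $p_j=\mathcal P1_{\Omega_j}$, $0\le j\le n$, are nonnegative and sum to $1$. We claim that
\begin{equation}\label{eq-p0}
p_0\le C\eps\quad\text{in }O .
\end{equation}
Any $x\in\partial O$ is light, and $B(x,2R)$ does not meet $\Omega_0$. Let $\chi$ be a cutoff supported in this ball, equal to $1$ on $B(x,R)$, with $|\nabla\chi|\le C/R$. Testing with $\chi^2p_0$ and using \eqref{eq-avg} gives
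\[
\beta^2\int\chi^2p_0^2\le\int a|\nabla\chi|^2p_0^2\le CR .
\]
So the mean of $p_0^2$ over $B(x,R)$ is at most $C(\beta R)^{-2}=C\eps^2$. Since $p_0$ is a subsolution there, Lemma~\ref{lem-bs} gives $p_0\le C\eps$ on $B(x,R/2)$. The maximum principle in $O$ proves \eqref{eq-p0}.

Step 4. We correct the plane waves for the density contrast. Define $w_d\in H^1(\R^3)$ by
\begin{equation}\label{eq-corr}
\E(w_d,\varphi)+\beta^2\int w_d\bar\varphi=\zeta^2\int_D\nabla e_d\cdot\nabla\bar\varphi\qquad\text{for all }\varphi\in H^1(\R^3).
\end{equation}
Then $\E(w_d)+\beta^2\|w_d\|_{L^2}^2\le\zeta^2k^2|D|\le Cm$. The function $U_d=e_d-w_d$ satisfies
\[
\beta^2U_d-\nabla\cdot a\nabla U_d=(\beta^2+k^2)e_d,
\]
so $U_d=(1+\eps^4)\mathcal Pe_d$. Put $U_d^0=\sum_{j=1}^ne_d(x_j)p_j$. On $\Omega_j$ we have $|e_d-e_d(x_j)|\le6\eps$. Together with \eqref{eq-p0}, this gives
\begin{equation}\label{eq-U}
|U_d^0|\le1,\qquad|U_d-U_d^0|\le7\eps+p_0\le C\eps+1_{\R^3\setminus O}.
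\end{equation}
Define $F_0g=\sqrt{3k/4\pi}\;\Av[g(d)U_d^0]\big|_D$. Its rank is at most $n$, and $\|F_0\|_2^2\le3k|D|/4\pi=\gamma m$.

Step 5. Let $g\in\mathcal G$. By \eqref{eq-corr} and \eqref{eq-static},
\[
\zeta^2\int_D\nabla v\cdot\nabla\bar e_d=\sqrt3\int_D\psi_1\bar w_d+\E(\tilde v,w_d)+\beta^2\int v\bar w_d .
\]
Combining this with \eqref{eq-psi}, we find
\begin{multline*}
(\psi,\Gamma e_d)-\sqrt3\int_D\psi_1\overline{U_d^0}\\
=\sqrt3\int_D\psi_1\overline{(U_d-U_d^0)}-\E(\tilde v,w_d)-\beta^2\int v\bar w_d-\zeta\int_Dh_2\cdot\nabla\bar e_d .
\end{multline*}
The left side, multiplied by $\sqrt{k/4\pi}$, is the value of $(T-F_0^*\Psi_1)g$ at $d$. The right side is the inner product, in the natural product space, of the two vectors
\begin{align*}
\mathcal Mg&=\big(\eps\psi_1|_{D\cap O},\ \psi_1|_{D\setminus O},\ \tilde v,\ \beta v,\ h_2\big),\\
y_d&=\big(\sqrt3\,\eps^{-1}(U_d-U_d^0)|_{D\cap O},\ \sqrt3\,(U_d-U_d^0)|_{D\setminus O},\ -w_d,\ -\beta w_d,\ -\zeta\nabla e_d|_D\big).
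\end{align*}
Here the third component carries the inner product $\E$.

Step 4 gives $\|y_d\|\le C\sqrt m$. Lemma~\ref{lem-static}, the estimate \eqref{eq-light} and $\beta/K=\eps$ give $\|\mathcal Mg\|\le Cr/\alpha$. Hence $(T-F_0^*\Psi_1)\Pi$ is a product of two Hilbert--Schmidt operators, with norms at most $C\sqrt{\gamma m}$ and $C\alpha^{-1}(\|F\|_2+\eps\|\Psi_1\|_2)$. Moreover $\|T(1-\Pi)\|_1\le\eps m$, because $\|T\|\le1$. Thus
\[
\|T-F_0^*\Psi_1\Pi\|_1\le\eps m+C\alpha^{-1}\big(\gamma m+\eps\sqrt{\gamma m}\,\|\Psi_1\|_2\big).
\]
For small $\eps$ and $c$, this is the assertion.
\end{proof}

When $\theta>0$, the norm $\|\Psi_1\|_2$ is controlled by \eqref{eq-optical}. When $\theta=0$, we control it by averaging over the frequency. Let $I(\omega)=\Av\fint_D|u_d|^2$ be the mean intensity in the gas. It does not depend on the unit of length, and
\begin{equation}\label{eq-I}
\|\Psi_1\|_2^2=|z|^2\gamma m\,I(\omega).
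\end{equation}

\begin{lem}\label{lem-freq}
Let $\theta=0$ and $\gamma\le1$, and keep the materials and the set $D$ fixed in physical space. For every $\omega_0>0$,
\[
\int_{\omega_0/2}^{\omega_0}I(\omega)\,d\omega\le C\omega_0/\gamma ,
\]
with an absolute constant $C$.
\end{lem}

\begin{proof}
The operator $\mathcal L=-b^{-1}\nabla\cdot a\nabla$ is self-adjoint in $L^2(b\,dx)$, and $b$ equals $b_0=3/\gamma^2$ on $D$. By analytic Fredholm theory, its outgoing resolvent exists for all $k>0$ outside a discrete set. For real $f\in L^2(D)$, Green's formula shows that $(\mathcal L-k^2-i0)^{-1}f$ has far field $\frac1{4\pi}\int bfu_d$ in the direction $-d$. Conservation of flux then gives
\[
\im\big((\mathcal L-k^2-i0)^{-1}f,f\big)_{L^2(b\,dx)}=\frac k{4\pi}\,\Av\Big|\int bfu_d\Big|^2 .
\]
Let $k_0$ correspond to $\omega_0$, and let $P$ be the spectral projection of $\mathcal L$ on $[0,k_0^2]$. The left side above is $\pi$ times the density of the absolutely continuous part of the spectral measure of $f$. Summing over an orthonormal basis of $L^2(D,b\,dx)$, we obtain
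\[
\frac{b_0|D|}{2\pi^2}\int_{k_0/2}^{k_0}k^2I\,dk\le\tr(1_DP1_D)\le b_0|D|\,\|P\|_{L^2(b\,dx)\to L^\infty}^2 .
\]
The Sobolev inequality gives $\|u\|_{L^6(b\,dx)}^2\le Cb_0^{1/3}\E(u)$. By Lemma~\ref{lem-nash} with $t=k_0^{-2}$, the last squared norm is at most $Cb_0^{1/2}k_0^3$. This proves the lemma.
\end{proof}

We can now state the two main theorems. Define the nondecreasing, right-continuous function
\[
\Phi_\theta(m)=\frac{m\lfloor m\rfloor}{m+\theta\lfloor m\rfloor},\qquad m>0 .
\]

\begin{thm}\label{thm-main}
Fix $\tau>0$ and $\theta>0$.
\begin{enumerate}
\item[(i)] For every $\eps_0>0$ there is $c>0$ such that
\[
\Sigma(D)\le\Phi_\theta\big((1+\eps_0)m\big)+\eps_0m
\]
for every bounded measurable set $D$ with $\sqrt\delta\log(2+m)\le c$.
\item[(ii)] For every $m>0$,
\[
\lim_{\delta\to0}\ \sup_{|D|=\frac{4\pi}3mr_M^3}\Sigma(D)=\Phi_\theta(m).
\]
\item[(iii)] Let $m$ be an integer, and let $D_\delta$ be sets of this volume with $\Sigma(D_\delta)\to m/(1+\theta)$ as $\delta\to0$. Then $D_\delta$ differs from a union of $m$ balls of radius $r_M$ by a set of measure $o(r_M^3)$.
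\end{enumerate}
\end{thm}

\begin{proof}
Step 1. This step is valid for all $\theta\ge0$. Let $T_0=F_0^*\Psi_1\Pi$ be as in Lemma~\ref{lem-mono}, and put $\Delta=\|T-T_0\|_1$. Then
\begin{equation}\label{eq-first}
\Sigma\le|\tr T_0|+\Delta\le\sqrt{\gamma m}\,\|\Psi_1\|_2+\Delta .
\end{equation}
Let $\Pi_0$ be the orthogonal projection onto the range of $T_0$. Its rank is at most $n$, and $(1-\Pi_0)T=(1-\Pi_0)(T-T_0)$. Therefore
\[
\Sigma\le|\tr\Pi_0T|+\Delta\le\sqrt n\,\|T\|_2+\Delta .
\]
If $n=0$, this says that $\Sigma\le\Delta$. Otherwise we insert both bounds into \eqref{eq-optical} and get
\[
\Sigma\ge(\Sigma-\Delta)_+^2\Big(\frac{\theta}{|z|^2m}+\frac1n\Big).
\]
Since $(\Sigma-\Delta)_+^2\ge\Sigma(\Sigma-2\Delta)$, it follows that
\begin{equation}\label{eq-master}
\Sigma\le\Big(\frac{\theta}{|z|^2m}+\frac1n\Big)^{-1}+2\Delta ,
\end{equation}
where the first term is read as $0$ when $n=0$.

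Step 2. For $\theta>0$, \eqref{eq-optical} gives $\sqrt{\gamma m}\,\|\Psi_1\|_2\le C\sqrt{m\Sigma}$. By \eqref{eq-first} and Lemma~\ref{lem-mono}, $\Sigma\le C\sqrt{m\Sigma}+m$. Hence $\Sigma\le Cm$, and then $\Delta\le C\alpha m$. Take $\alpha$ small in terms of $\eps_0$. Since $|z|\to1$ as $\delta\to0$, part (i) follows from \eqref{eq-master} and \eqref{eq-n}.

Step 3. The upper bound in (ii) follows from (i) and the right-continuity of $\Phi_\theta$. The lower bound is trivial for $m<1$, and it is Lemma~\ref{lem-opt} for $m\ge1$.

Step 4. Under the assumptions of (iii), fix $\alpha$ small in terms of $m$, $\tau$ and $\theta$. For small $\delta$, \eqref{eq-master} rules out $n\le m-1$, and \eqref{eq-n} rules out $n\ge m+1$. So $n=m$. The disjoint balls $B(x_j,2R)$ then have $\mu$-measure between $1-2\alpha$ and $1+2m\alpha<2$. Their centers are heavy, so $\Lambda(B(x_j,2R))>1-\alpha$. The operator $\X$ of the set $D_\delta\cap B(x_j,2R)$ alone has norm at least this large. Let $\alpha\to0$ slowly with $\delta$, and apply Lemma~\ref{lem-fk} to each of these $m$ sets. The rest of $D_\delta$ has measure $o(1)$, which proves (iii).
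\end{proof}

In the lossless case, $\Sigma$ measures the scattering cross section. We keep $D$ fixed in physical space, so that $m=m_\omega$ is proportional to $\omega^3$.

\begin{thm}\label{thm-lossless}
Fix $\tau>0$, and let $\theta=0$. For every $\eps_0\in(0,1)$ there is $c>0$ with the following properties. Let $D$ be bounded and measurable, and let $\sqrt\delta\log(2+m_{\omega_0})\le c$.
\begin{enumerate}
\item[(i)] For all $\omega\in[\omega_0/2,\omega_0]$ outside a set of measure at most $\eps_0\gamma\omega_0$,
\[
\Sigma(D)\le\lfloor(1+\eps_0)m_\omega\rfloor+\eps_0m_\omega .
\]
\item[(ii)] For every $\omega\in(0,\omega_0]$,
\[
\Sigma(D)\le\lfloor(A+\eps_0)m_\omega\rfloor+\eps_0m_\omega .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Step 1. By Lemma~\ref{lem-freq} and Chebyshev's inequality, $\gamma^2I(\omega)\le C/\eps_0$ outside a set of measure $\eps_0\gamma\omega_0$. For such $\omega$, Lemma~\ref{lem-mono} and \eqref{eq-I} give $\Delta\le C\alpha\eps_0^{-1/2}m$. Take $\alpha$ to be a small multiple of $\eps_0^{3/2}$. Then \eqref{eq-master} and \eqref{eq-n} prove (i).

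Step 2. Let $\mathcal G'$ consist of those $g\in\mathcal G$ for which $\psi_1$ is orthogonal to the eigenfunctions of $\X$ with eigenvalue at least $1-\alpha$. Its codimension is at most $N(1-\alpha)+\eps m$. By \eqref{eq-psi} and \eqref{eq-static},
\[
z^{-1}\psi_1=\X\psi_1+\sqrt3\,\tilde v+h_1\quad\text{in }D .
\]
Take the inner product with $\psi_1$. For $g\in\mathcal G'$ we have
\[
(\X\psi_1,\psi_1)\le(1-\alpha)\|\psi_1\|^2,\qquad
\sqrt3\,|(\tilde v,\psi_1)|\le\E(\tilde v)^{1/2}(\X\psi_1,\psi_1)^{1/2}.
\]
Since $0<z\le1$, Lemma~\ref{lem-static} gives $\alpha\|\psi_1\|\le Cr$. For $\eps$ small, it follows that $\|\Psi g\|\le C\alpha^{-1}\|Fg\|$ on $\mathcal G'$. So the restriction of $T=F^*\Psi$ to $\mathcal G'$ has trace norm at most $C\alpha^{-1}\|F\|_2^2$. Using $\|T\|\le1$ on the orthogonal complement, we obtain
\[
\Sigma\le\|T\|_1\le N(1-\alpha)+\eps m+C\alpha^{-1}\gamma m .
\]
The number $N(1-\alpha)$ is an integer, so Theorem~\ref{thm-count}(i) gives (ii) for small $\alpha$.
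\end{proof}

\begin{rmk}
The value $\lfloor m\rfloor$ in Theorem~\ref{thm-lossless}(i) cannot be lowered. By \eqref{eq-lorentz}, the configurations of Appendix~\ref{app-opt} have $\Sigma\ge(1-t^2)\lfloor m\rfloor-o(1)$ on a band of relative width comparable to $t\gamma$, for any fixed $t\in(0,1)$.
\end{rmk}

\begin{rmk}
By Theorem~\ref{thm-lossless}(ii) and Lemma~\ref{lem-opt}, the limit in Theorem~\ref{thm-main}(ii) also holds for $\theta=0$, with no exceptional frequencies, whenever $\lfloor Am\rfloor=\lfloor m\rfloor$. This includes $m=1,\dots,5$.
\end{rmk}

\begin{rmk}
The jumps of $\Phi_\theta$ show that gas is useful only in portions large enough to resonate. Take $\theta=1$ and $m=1.9$. A Minnaert sphere gives $\Sigma\to1/2$, and the remaining gas adds nothing when it is placed far away. A tuned spheroid containing all the gas gives the optimal value $19/29$. At $m=2$ the optimum jumps to $1$.
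\end{rmk}

\section{Concluding remarks}

We have found the largest extinction that a given volume of gas can produce at high contrast. Up to $o(1)$, no foam, filament or cloud has a larger direction-averaged extinction per unit volume than well separated Minnaert spheres. This holds as soon as the dissipation is a fixed fraction of the radiation damping, however small, or an arbitrarily small fraction of a linewidth is disregarded.

One question is not settled here. We expect that $A$ can be replaced by $1$ in Theorem~\ref{thm-count} as $\delta\to0$, so that $j$ equal distant spheres minimize the $j$th Minnaert frequency for every $j$. We have proved this for $j=1,2$, and to within $5.1$ percent in frequency for all $j$. By Step 2 of the proof of Theorem~\ref{thm-lossless}, the constant $1$ would remove the exceptional frequencies from the lossless bound. It would also be of interest to treat a single direction of incidence, and to obtain explicit error terms at the contrast of air and water.

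\appendix
\section{Some known estimates}\label{app-known}

The first result is the case $d=3$, $p=6/5$, $q=\infty$ of the local boundedness theorem of Bella and Sch\"affner \cite[Theorem 2 of the arXiv version]{bs}. The classical condition $p>3/2$ would not suffice in \eqref{eq-avg}.

\begin{lem}\label{lem-bs}
Let $a\ge1$ be bounded and measurable on $B=B(x,r)\subset\R^3$, with $\fint_Ba^{6/5}\le2$. If $u\in H^1(B)$ is real and $\nabla\cdot a\nabla u\ge0$ weakly, then
\[
\sup_{B(x,\vartheta r)}u\le C_\vartheta\Big(\fint_Bu_+^2\Big)^{1/2}\qquad\text{for }0<\vartheta<1,
\]
where $C_\vartheta$ depends only on $\vartheta$. For complex solutions, the same bound follows with $|u|$ on both sides.
\end{lem}

The second result is the stability of the isocapacitary inequality \cite{fmp}. The capacity is normalized so that the unit ball has capacity $4\pi$.

\begin{lem}\label{lem-fmp}
A bounded open set $\Omega\subset\R^3$ with $|\Omega|=4\pi/3$ has $\Capa(\Omega)\ge4\pi$. If $\Capa(\Omega)\to4\pi$ along a sequence of such sets, then $\min_x|\Omega\,\triangle\,B(x,1)|\to0$.
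\end{lem}

The third result is Nash's heat kernel bound, in the form given in \cite[Section 4.1]{fls}.

\begin{lem}\label{lem-nash}
Let $\mathcal L$ be the operator of a symmetric Dirichlet form $\E$ on a $\sigma$-finite measure space. If $\|u\|_{L^6}^2\le C_S\,\E(u)$ on the form domain, then
\[
\|e^{-t\mathcal L/2}\|_{L^2\to L^\infty}^2=\|e^{-t\mathcal L}\|_{L^1\to L^\infty}\le\Big(\frac{3C_S}{2t}\Big)^{3/2}\qquad\text{for all }t>0 .
\]
\end{lem}

\section{The extinction of distant resonant bubbles}\label{app-opt}

The computation for one bubble is the monopole approximation of \cite{source}, with dissipation added. We include a short proof.

\begin{lem}\label{lem-opt}
Let $m\ge1$ and $\theta\ge0$. There are unions $D_\delta$ of $\lfloor m\rfloor$ congruent spheroids, of total volume $4\pi m/3$, such that $\Sigma(D_\delta)\to\Phi_\theta(m)$ as $\delta\to0$.
\end{lem}

\begin{proof}
Step 1. Let $n=\lfloor m\rfloor$ and $m_0=m/n\ge1$. The ball of volume $4\pi m_0/3$ has capacity $4\pi m_0^{1/3}\le4\pi m_0$. Prolate spheroids of this volume have arbitrarily large capacity. By continuity, some spheroid $D_0$ satisfies the resonance condition
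\[
\Capa(D_0)=3|D_0|=4\pi m_0 .
\]
To cover nearby frequencies, we also allow the dilates of $D_0$ for which $\Capa(D_0)=3|D_0|(1+t\gamma)$ with $t$ bounded. We keep the notation $3|D_0|=4\pi m_0$.

Step 2. Let $\mathcal N_k$ map Dirichlet data on $\partial D_0$ to minus the outward normal derivative of their outgoing extension. It is analytic in $k$ near $0$. Expanding the single layer kernel as $\frac1{4\pi|x|}+\frac{ik}{4\pi}+O(k^2)$ gives
\[
\langle\mathcal N_k1,1\rangle=\Capa(D_0)-\frac{ik}{4\pi}\Capa(D_0)^2+O(k^2).
\]
For all $\varphi\in H^1(D_0)$, the field $u=u_d$ satisfies
\[
\frac1\delta\int_{D_0}\nabla u\cdot\nabla\bar\varphi-3(1+i\theta\gamma)\int_{D_0}u\bar\varphi+\langle\mathcal N_ku,\varphi\rangle
=\langle\mathcal N_ke_d+\partial_\nu e_d,\varphi\rangle .
\]
Write $u=u_0+u'$, where $u_0$ is constant and $u'$ has mean zero. Testing with $u'$ gives $\|u'\|_{H^1}\le C\delta(|u_0|+1)$. Testing with $1$ then gives
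\[
\gamma u_0\big(t-i(m_0+\theta)+O(\gamma)\big)=1+O(\gamma).
\]
The scattered field has boundary values $u_0+O(1)$, so $u_\infty=m_0u_0+O(1)$, uniformly in both directions. Therefore
\begin{equation}\label{eq-lorentz}
\Sigma(D_0)=\frac{m_0(m_0+\theta)}{t^2+(m_0+\theta)^2}+O(\gamma).
\end{equation}
The same two tests prove uniqueness, so the operator $\A$ of $D_0$ is invertible for small $\delta$.

Step 3. Fix $\delta$, and let $n$ translates of $D_0$ move infinitely far apart. The off-diagonal blocks of $\A$ tend to zero in norm, because their kernels tend to zero uniformly. The trace of $FF^*$ stays constant. Hence $\Sigma=\im\tr(\A^{-1}FF^*)$ tends to $n\Sigma(D_0)$. For $t=0$ this equals $nm_0/(m_0+\theta)+O(\gamma)=\Phi_\theta(m)+O(\gamma)$. It remains to choose the distances large enough for each $\delta$.
\end{proof}

\end{document}
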